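# Which semigroups have only concrete product systems?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every product system of Hilbert spaces over a Borel right Ore subsemigroup with non-empty interior of a locally compact second countable group comes from an $E_0$-semigroup. No order unit, normality or commutativity is needed. We also characterise, by a condition on the divisibility order, the countable cancellative semigroups over which every product system comes from an $E_0$-semigroup. For example, the $ax+b$-semigroup of a countable integral domain has this property exactly when the domain is a valuation ring. This answers questions of Sundar.

## 1. Introduction

A product system over a semigroup $P$ is *concrete* if it is isomorphic to the product system of an $E_0$-semigroup over $P$. Throughout, $G$ is a locally compact, second countable Hausdorff group.

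### Previous results

Arveson [2] proved that every product system over $(0,\infty)$ is concrete; other proofs are in [4, 12, 15]. Murugan and Sundar treated closed convex cones in $\mathbb R^d$ and finitely generated subsemigroups of $\mathbb Z^d$ [13, 14]. Systems with finite-dimensional fibres over discrete Ore semigroups are covered by [1, 10].

The most general result I know is Sundar's [16, Theorem 1.5]. Let $P\subset G$ be a Borel subsemigroup with non-empty interior. Then every product system over $P$ is concrete in each of these cases:

* $G$ is discrete and $P$ is normal in $G$;
* $G$ is abelian;
* $PP^{-1}$ is a group and $P$ has an order unit.

In all three cases $P$ is *right Ore*: $PP^{-1}$ is a group, or equivalently $aP\cap bP\ne\emptyset$ for all $a,b\in P$. Hossain and Sundar [8] extended the discrete order-unit case to $C^*$-correspondences. The order unit is still assumed in [9], which also notes the case of free monoids.

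On the negative side, Sundar [16, §5] found a non-concrete system over every countable cancellative semigroup that does not embed in a group. He also found a necessary condition for all systems to be concrete, called *Property (D)*: every right action by injections extends to an action by bijections on a larger set. He asked [16, Remark 5.4] whether all subsemigroups of groups have (D), whether $ax+b$-semigroups of integral domains have (D), and whether all product systems over the latter are concrete.

### New results

Let $P$ be a cancellative monoid with identity $e$ and unit group $P^\times$. Write $x\le y$ if $y\in xP$. For $A\subset P$ put
$$\downarrow\! A=\{x: x\le a\text{ for some }a\in A\},\qquad \partial A=\ \downarrow\! A\setminus A.$$
Thus $\downarrow\! c$ is the set of left divisors of $c$. A set is *connected* if any two of its points are joined by a finite sequence in the set whose consecutive terms are comparable. For subsets of $P$, "connected" and "component" always have this meaning.

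**Definition.** $P$ is *arboreal* if, whenever $A,B$ are disjoint non-empty connected right ideals with $\partial A=\partial B$, there is $c\in P$ with $\partial A=\ \downarrow\! c$.

Right Ore monoids are arboreal, since they have no disjoint non-empty right ideals. For a semigroup $P$, let $P^1$ be $P$ with an identity adjoined if it has none. If $P$ is cancellative, so is $P^1$.

**Theorem A.** *Let $P\subset G$ be a Borel subsemigroup with non-empty interior. If $PP^{-1}$ is a group, then every product system over $P$ is concrete. More generally, this holds whenever $P^1$ is arboreal.*

This contains all three cases of Sundar's theorem. It also covers the semigroup $\{t\mapsto at+b: 0<a\le1,\ b\ge0\}$, which has no order unit [16, Example 4.7], and the non-Ore semigroup $\mathbb Z_p\rtimes(\mathbb Z_p\setminus\{0\})$ (see §7).

**Theorem B.** *Let $P$ be a countable cancellative semigroup. Every product system over $P$ is concrete if and only if $P^1$ is arboreal.*

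**Corollary C.**

1. *Let $R$ be a countable integral domain and $P=R\rtimes(R\setminus\{0\})$. The following are equivalent: every product system over $P$ is concrete; $P$ has Property (D); $R$ is a valuation ring (possibly a field).*
2. *Every product system over a finitely generated Artin monoid is concrete if and only if the monoid is a free product of Artin monoids of finite type.*
3. *The monoid $\mathbb F_2^+\times\mathbb N_0$ has Property (D) but has a non-concrete product system.*

Taking $R=\mathbb Z$ answers Sundar's three questions negatively. In §8 we also give a non-concrete system over a closed subsemigroup with non-empty interior of a connected Lie group. We do not claim the converse of Theorem A for non-discrete $G$.

The construction in §3 develops the idea of Skeide [15], also used in [16], of building an essential representation as a direct integral from discrete data. The arboreal condition is an analogue of Dirac's description of chordal graphs by minimal separators [7]. The first obstruction in §6 is related to Chen's obstruction to amalgamating diagrams of sets [6].

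## 2. Conventions

As in [16], a *product system* over $P$ is a measurable field $\{E(x)\}_{x\in P}$ of non-zero separable Hilbert spaces with an associative product such that
$$m_{x,y}:E(x)\otimes E(y)\to E(xy),\qquad u\otimes v\mapsto uv,$$
is a measurable field of unitaries over $P\times P$.

An *essential representation* on a non-zero separable Hilbert space $H$ is a multiplicative map $\phi:\coprod_xE(x)\to B(H)$ such that $u\otimes\xi\mapsto\phi(u)\xi$ defines a measurable field of unitaries $E(x)\otimes H\to H$. A product system is concrete if and only if it has an essential representation [16, §1.1].

If $P\ne P^1$, a product system over $P$ extends to $P^1$ by $E(e)=\mathbb C$, and its essential representations extend too. The counterexamples of §6 are of this form. So **from now on $P$ is a cancellative monoid.** The *discrete case* means that $P$ is countable. The *locally compact case* means that $P\subset G$ is Borel with non-empty interior.

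## 3. Towers and the Ore case

Let $Z$ be a left $P$-set, $z\in Z$ and $t\in P$. To *adjoin a root* $w$ with $tw=z$ is to form
$$Z'=Z\sqcup\{qw: q\in P\setminus Pt\},$$
where the $qw$ are new symbols. For $q=pt$ we define $qw=pz$; here $p$ is unique by cancellation. The rule $x(qw)=(xq)w$ extends the action to $Z'$. We have $Z'=Z\cup Pw$ and $Z\cap Pw=Pz$.

A *tower* is a $P$-set $Z=\bigcup_{n\ge0}Z_n$, where $Z_0=Pw_0$ is a copy of $P$ and $Z_n$ is obtained from $Z_{n-1}$ by adjoining a root $w_n$ with $t_nw_n=z_n\in Z_{n-1}$. Trivial steps $t_n=e$ are allowed. The tower is *bijective* if every $x\in P$ acts bijectively on $Z$.

**Proposition 3.1.** *In the discrete or locally compact case, if $P$ has a bijective tower, then every product system $E$ over $P$ is concrete.*

*Proof.* **Step 1: an invariant measure.** The tower $Z$ is the disjoint union of the sets $D_nw_n$, where $D_0=P$ and $D_n=P\setminus Pt_n$. This makes $Z$ a standard Borel space. By induction on $n$, the action $P\times Z\to Z$ is Borel.

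In the discrete case let $\nu$ be counting measure. In the locally compact case define an equivariant Borel map $\pi:Z\to G$ inductively by $\pi(qw_0)=q$ and $\pi(qw_n)=qt_n^{-1}\pi(z_n)$. On each piece $D_nw_n$ it is a right translation. With $\mu$ a left Haar measure, put
$$\nu(Y)=\sum_n\mu\big(\pi(Y\cap D_nw_n)\big)=\int_G\#\big(Y\cap\pi^{-1}(g)\big)\,d\mu(g).$$
This measure is $\sigma$-finite, and it is non-zero because $P$ has interior. Each $x\in P$ acts as a Borel automorphism of $Z$ and maps $\pi^{-1}(g)$ bijectively onto $\pi^{-1}(xg)$. Hence $\nu$ is invariant.

**Step 2: a cocycle.** Let $K=\ell^2(\mathbb N)$. We construct a measurable field of unitaries $\sigma_{x,z}:E(x)\otimes K\to K$ over $P\times Z$ such that
$$\sigma_{xy,z}(uv\otimes\xi)=\sigma_{x,yz}\big(u\otimes\sigma_{y,z}(v\otimes\xi)\big)\qquad(u\in E(x),\ v\in E(y)).\tag{1}$$

All the spaces $E(q)\otimes K$ have dimension $\aleph_0$. So Gram–Schmidt gives a measurable field of unitaries $\vartheta_q:E(q)\otimes K\to K$.

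We define $\sigma$ over $Z_n$ by induction, writing $w=w_n$. For $n=0$ put $\theta_q=\vartheta_q$. For $n\ge1$, write $t=t_n$ and put
$$\theta_q=\vartheta_q\quad(q\in D_n),\qquad \theta_{pt}=\sigma_{p,z_n}(1\otimes\vartheta_t)(m_{p,t}^*\otimes1)\quad(p\in P).$$
In both cases $\theta_q:E(q)\otimes K\to K$ is a measurable field of unitaries. For $q\in D_n$ define
$$\sigma_{x,qw}=\theta_{xq}(m_{x,q}\otimes1)(1\otimes\theta_q^*),$$
which is measurable in $(x,q)$. We claim that for all $x,q\in P$,
$$\sigma_{x,qw}\big(u\otimes\theta_q(v\otimes\xi)\big)=\theta_{xq}(uv\otimes\xi).\tag{2}$$
For $q\in D_n$ this is the definition. For $q=pt$ it suffices to take $v=v_1v_2$ with $v_1\in E(p)$ and $v_2\in E(t)$. Put $\eta=\vartheta_t(v_2\otimes\xi)$. Then (2) reads
$$\sigma_{x,pz_n}\big(u\otimes\sigma_{p,z_n}(v_1\otimes\eta)\big)=\sigma_{xp,z_n}(uv_1\otimes\eta),$$
which is (1) over $Z_{n-1}$.

Now (1) holds at $z=qw$. Indeed, for $\xi=\theta_q(v'\otimes\xi')$, both sides equal $\theta_{xyq}(uvv'\otimes\xi')$ by (2), and such vectors $\xi$ are total. This completes the induction.

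**Step 3: the representation.** On the non-zero separable space $H=L^2(Z,\nu;K)$ define
$$(\phi(u)f)(xz)=\sigma_{x,z}(u\otimes f(z))\qquad(u\in E(x)).$$
The map $u\otimes f\mapsto\phi(u)f$ is a decomposable unitary followed by a measure-preserving change of variable, so it is unitary. By (1), $\phi$ is multiplicative. For a measurable section $s$ of $E$,
$$\langle\phi(s(x))f,f'\rangle=\int_Z\big\langle\sigma_{x,z}(s(x)\otimes f(z)),f'(xz)\big\rangle\,d\nu(z)$$
is Borel in $x$ by Fubini's theorem. So $\phi$ is an essential representation. ∎

**Proof of Theorem A for right Ore $P$.** Let $\{r_n\}_{n\ge1}$ be dense in $\operatorname{Int}P$. For $x\in P$, the open set $x\operatorname{Int}P$ contains some $r_n$, so $x\le r_n$. By the Ore condition choose $e=s_0\le s_1\le\cdots$ with $s_n\ge r_n$, and write $s_n=s_{n-1}t_n$.

Put $Z_n=Ps_n^{-1}\subset G$. Then $Z_n$ is obtained from $Z_{n-1}$ by adjoining the root $w_n=s_n^{-1}$, with $t_nw_n=w_{n-1}$. Since $(s_n)$ is cofinal, $\bigcup Z_n$ is the group $PP^{-1}$. This is a bijective tower, so Proposition 3.1 applies. ∎

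## 4. Arboreal monoids

Right ideals are exactly the upward closed sets, and their components are right ideals. A *lower set* is the complement of a right ideal. For a right ideal $A$, put $A^\perp=P\setminus\downarrow\! A=\{x:xP\cap A=\emptyset\}$. Two facts follow at once from the definitions.

* **(F1)** A connected set that meets a right ideal $A$ and misses $\partial A$ lies in $A$.
* **(F2)** If $N$ is a lower set and $B$ is a component of $P\setminus N$, then $\partial B\subset N$.

We shall also use the following *intersection property*:

**(I)** The intersection of two connected right ideals is connected (possibly empty).

**Lemma 4.1.** *Let $A_0$ be a non-empty connected right ideal and $B$ a component of $A_0^\perp$. There is a connected right ideal $A\supset A_0$, disjoint from $B$, with $\partial A=\partial B$. In particular, if $P$ is arboreal, then $\partial B=\ \downarrow\! c$ for some $c$.*

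*Proof.* Let $A$ be the component of $B^\perp$ containing $A_0$. By (F2), $\partial A\subset\ \downarrow\! B$ and $\partial B\subset\ \downarrow\! A_0\subset\ \downarrow\! A$. Since $A$ and $B$ are disjoint right ideals, $\downarrow\! A\,\cap\downarrow\! B$ misses both. So both boundaries equal $\downarrow\! A\,\cap\downarrow\! B$. ∎

**Lemma 4.2.** *An arboreal monoid satisfies (I).*

*Proof.* Let $U,V$ be connected right ideals and $A$ a component of $U\cap V$. Suppose $b\in(U\cap V)\setminus A$. Then $b\in A^\perp$. Let $B$ be its component in $A^\perp$, with $\partial B=\ \downarrow\! c$.

By (F1), both $U$ and $V$ meet $\partial B$, so $c\in U\cap V$. By (F2), $c\in\ \downarrow\! A$, and hence $c\in A$. But $c\in\ \downarrow\! B$, which contradicts $A\cap B=\emptyset$. ∎

**Lemma 4.3.** *Suppose $P$ is arboreal and not right Ore. Then $P\setminus P^\times$ is disconnected. In the locally compact case, $P^\times$ is open in $G$.*

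*Proof.* Choose $a$ with $(aP)^\perp\neq\emptyset$. Lemma 4.1 gives disjoint non-empty right ideals $A,B$ with $\partial A=\partial B=\ \downarrow\! c$. The set $c(P\setminus P^\times)=cP\setminus\downarrow\! c$ meets $A$ and $B$ and misses $\partial A$. By (F1) it is disconnected. Left multiplication by $c$ is an order isomorphism onto $cP$, so $P\setminus P^\times$ has two distinct components $C_1,C_2$.

We claim that if $y_i\in pC_i$ and $p'\le y_i$ for $i=1,2$, then $p'\le p$. Otherwise $p'P\cap pP$ would lie in $p(P\setminus P^\times)$ and meet both $pC_1$ and $pC_2$, although it is connected by (I).

In the locally compact case each $C_i$ has interior, because it contains a translate of $\operatorname{Int}P$. Fix $p\in\operatorname{Int}P$ and $y_i\in p\operatorname{Int}C_i$. Every $p'$ near $p$ lies in $P$ and satisfies $y_i\in p'C_i$. The claim gives $p'\le p$ and $p\le p'$, so $p^{-1}p'\in P^\times$. Thus the subgroup $P^\times$ is open. ∎

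Call a non-empty lower set $N$ *convex* if the boundary of every component of $P\setminus N$ has the form $\downarrow\! c$. If $B$ is such a component, $\partial B=\ \downarrow\! c$ and $d\in B\cap cP$, call $N\,\cup\downarrow\! d$ an *enlargement of $N$ into $B$*.

**Lemma 4.4.** *Let $P$ be arboreal.*

(a) *Every set $\downarrow\! d$ is convex.*

(b) *Enlargements of convex sets are convex.*

(c) *If $N$ is convex and $x\in P$, then finitely many successive enlargements lead from $N$ to a set containing $x$.*

*Proof.* (a) Let $B$ be a component of $P\setminus\downarrow\! d$. If $d\in\ \downarrow\! B$, then $\partial B=\ \downarrow\! d$ by (F2). Otherwise $B\subset(dP)^\perp\subset P\setminus\downarrow\! d$. Then $B$ is a component of $(dP)^\perp$, and Lemma 4.1 applies.

(b) Since $\downarrow\! d\subset B\cup\partial B\subset B\cup N$, the components other than $B$ are unchanged. Since $\partial B\subset\ \downarrow\! d$, (F1) shows that the components of $B\setminus\downarrow\! d$ are components of $P\setminus\downarrow\! d$. Apply (a).

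(c) Suppose not. Let $\mathcal N$ consist of $N$ and all sets obtained from it by finitely many enlargements, each into the component containing $x$. For $M\in\mathcal N$, let $B_M$ be the component of $x$ in $P\setminus M$, and write $\partial B_M=\ \downarrow\! c_M$.

We have $c_MP\cap xP=\emptyset$, since an element $d$ of this intersection would give an enlargement containing $x$. So $x\in A^\perp$, where
$$A=\bigcup_{M\in\mathcal N}c_MP.$$
If $M'=M\,\cup\downarrow\! d$ is an enlargement into $B_M$, then $B_{M'}$ is a component of $P\setminus\downarrow\! d$. By (F2), $c_{M'}\le d$, so $d\in c_MP\cap c_{M'}P$. It follows that $A$ is connected.

Let $B$ be the component of $x$ in $A^\perp$. By Lemma 4.1, $\partial B=\ \downarrow\! c$ for some $c$. By (F1), $B\subset B_M$ for every $M\in\mathcal N$. By (F2), $c\in\ \downarrow\! A$, so we can fix $M$ with $cP\cap c_MP\ne\emptyset$.

There is $d\in B_M$ above both $c$ and $c_M$. To see this, note that $c\in\ \downarrow\! B_M=B_M\,\cup\downarrow\! c_M$. If $c\in B_M$, take any common upper bound. If $c\le c_M$, take any element of $B_M\cap c_MP$.

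Put $M'=M\,\cup\downarrow\! d\in\mathcal N$. The connected set $B_{M'}$ contains $B$ and misses $\partial B\subset\ \downarrow\! d$. By (F1), $B_{M'}=B$. Hence $c_{M'}P$ meets $B$, which contradicts $A\cap B=\emptyset$. ∎

## 5. Arboreal monoids have bijective towers

In this section $P$ is arboreal. For a left $P$-set $Z$ and $z\in Z$, define the lower set
$$N_Z(z)=\{x\in P:z\in xZ\}.$$
Call $Z$ *good* if

1. $z\mapsto xz$ is injective for each $x\in P$;
2. $x\mapsto xz$ is injective for each $z\in Z$;
3. every $N_Z(z)$ is convex.

By Lemma 4.4(a), the $P$-set $P$ is good. The next lemma shows that an enlargement at one point can be realised without spoiling these conditions anywhere else.

**Lemma 5.1.** *Let $Z$ be good, $y\in Z$, and $N_Z(y)\,\cup\downarrow\! d$ an enlargement of $N_Z(y)$. Adjoining a suitable root gives a good $P$-set $Z'$ with $N_{Z'}(y)=N_Z(y)\,\cup\downarrow\! d$.*

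*Proof.* Write $N=N_Z$. Let the enlargement be into $B$, with $\partial B=\ \downarrow\! c$ and $d=ct$. By (F2), $c\in N(y)$, so $y=cz$ for some $z\in Z$. Let $Z'$ be obtained by adjoining $w$ with $tw=z$.

By condition 1,
$$pr\in N(pz)\iff r\in N(z)\qquad(p,r\in P).\tag{3}$$
As $ct\notin N(cz)$, we get $pt\notin N(pz)$ for all $p$. Let $C_p$ be the component of $pt$ in $P\setminus N(pz)$. We claim that
$$\partial C_p=\ \downarrow\! p\qquad\text{for every }p\in P.\tag{4}$$

By (3), left multiplication by $p$ is an order isomorphism from $P\setminus N(z)$ onto $pP\setminus N(pz)$. The set $C_p\cap pP$ is connected by (I), so it equals $pC_e$. Consequently
$$\partial C_p\cap pP=p\,\partial C_e.$$
For $p=c$ we have $C_c=B$, so the left side is $\downarrow\! c\cap cP=cP^\times$. Hence $\partial C_e=P^\times$. For general $p$, convexity gives $\partial C_p=\ \downarrow\! c'$ for some $c'$. Since $p\in\partial C_p$, we get $c'\in\partial C_p\cap pP=pP^\times$. This proves (4).

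We now check that $Z'$ is good.

*Condition 2.* The map $q\mapsto qw$ is injective because $p\mapsto pz$ is. So $Pw\cong P$, and condition 2 holds at all points of $Z'=Z\cup Pw$.

*Condition 1.* Each $x$ acts injectively on $Z$ and on $Pw$. It remains to exclude $xz'=xqw$ with $z'\in Z$ and $q\notin Pt$. In that situation $xqw\in Z$, so $xq=pt$ and $xz'=pz$ for some $p$. Then
$$x\in N(pz)\,\cap\downarrow\!(pt)\subset\partial C_p=\ \downarrow\! p.$$
Writing $p=xr$ gives $q=rt$, a contradiction.

*Condition 3.* For $z'\in Z\setminus Pz$ we have $N_{Z'}(z')=N(z')$. For $q\notin Pt$ we have $N_{Z'}(qw)=\ \downarrow\! q$. Finally,
$$N_{Z'}(pz)=N(pz)\,\cup\downarrow\!(pt),$$
which by (4) is an enlargement of $N(pz)$. All these sets are convex by Lemma 4.4. The case $p=c$ gives the formula for $N_{Z'}(y)$. ∎

**Proposition 5.2.** *If $P$ is arboreal and the coset spaces $P/P^\times$ and $P^\times\backslash P$ are countable, then $P$ has a bijective tower.*

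*Proof.* Start with $Z_0=P$. Consider the countably many tasks $(n,q,x)$, where $n\ge0$ and $q,x$ run over representatives of $P^\times\backslash P$ and $P/P^\times$ respectively. List them so that each occurs infinitely often.

When $(n,q,x)$ comes up and $w_n$ is already defined, use Lemmas 4.4(c) and 5.1 to adjoin finitely many roots, keeping the $P$-set good, until $qw_n$ lies in the range of $x$. Add a trivial step after each item of the list, so that every $w_n$ is eventually defined.

On the resulting tower $Z$, each $x\in P$ acts injectively. Since $xkZ=xZ$ for $k\in P^\times$, we have $qw_n\in xZ$ for all $x\in P$ and all representatives $q$. Every point of $Z$ has the form $kqw_n$ with $k\in P^\times$, and $kqw_n\in k(k^{-1}x)Z=xZ$. So each $x$ acts surjectively. ∎

**Proof of Theorem A and of "if" in Theorem B.** In the discrete case, combine Propositions 5.2 and 3.1. In the locally compact case, right Ore monoids were treated in §3. For other arboreal monoids, $P^\times$ is open by Lemma 4.3, so it has countable index in $G$. The same two propositions then apply. ∎

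**Remark 5.3 ($C^*$-correspondences).** The argument also removes the order unit from the existence theorem of [8]. Let $P$ be countable and arboreal, and let $\mathcal A$ be a separable $C^*$-algebra. Let $X_x$ $(x\in P)$ be full, countably generated, non-degenerate correspondences over $\mathcal A$, with associative bimodule unitaries $X_y\otimes_{\mathcal A}X_x\to X_{xy}$.

For $K=\ell^2\otimes\mathcal A$ we have $K\otimes_{\mathcal A}X_x\cong\ell^2\otimes X_x\cong K$, by the stabilisation theorem for full countably generated modules [11, Chapter 7]. Step 2 of Proposition 3.1 therefore applies with $E(x)\otimes K$ replaced by $K\otimes_{\mathcal A}X_x$ and the tensor factors written in reverse order. For $\mathcal E=\bigoplus_{z\in Z}K$, Step 3 gives unitaries $\mathcal E\otimes_{\mathcal A}X_x\to\mathcal E$ compatible with the product. So $X$ comes from an $E_0$-semigroup in the sense of [8, 9].

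## 6. Non-concrete product systems

We now prove "only if" in Theorem B. Let $P$ be countable.

### A general construction

Adjoin to $P$ a point $\bot$ below all others, and call the result $P_\bot$. A *factorisation system* consists of countable pointed sets $F(x,y)$, for $x\le y$ in $P_\bot$, and associative base-point-preserving bijections
$$F(x,y)\times F(y,z)\to F(x,z),\qquad(f,f')\mapsto f\cdot f'.$$
We require each $F(x,x)$ to be a single point.

**Lemma 6.1.** *For every factorisation system there is a product system $E$ over $P$, with $E(e)=\mathbb C$, having the following property. If $E$ is concrete, then there are non-zero projections $Q(y,f)$, for $y\in P$ and $f\in F(e,y)$, on one Hilbert space such that*
$$\sum_{f\in F(e,y)}Q(y,f)=1,\qquad Q(y,f)=\sum_{f'\in F(y,y')}Q(y',f\cdot f')\quad(y\le y').\tag{5}$$

*Proof.* For $\omega\in P_\bot$ and $x\in P$, put $\omega/x=r$ if $\omega=rx$ with $r\in P$, and $\omega/x=\bot$ otherwise. Then $\omega/x\le\omega$ and $\omega/(xy)=(\omega/y)/x$.

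Let $\Lambda(x)$ be the countable set of those
$$\lambda\in\prod_{\omega\in P_\bot}F(\omega/x,\omega)$$
that equal the base point in all but finitely many coordinates. Define $\Lambda(x)\times\Lambda(y)\to\Lambda(xy)$ by
$$(\lambda\lambda')(\omega)=\lambda(\omega/y)\cdot\lambda'(\omega).$$
This product is associative. It is also bijective: the map $\omega\mapsto\omega/y$ sends $Py$ bijectively onto $P$ and everything else to $\bot$, and $F(\bot,\bot)$ is a point. So $E(x)=\ell^2(\Lambda(x))$, with $\delta_\lambda\delta_{\lambda'}=\delta_{\lambda\lambda'}$, is a product system.

Let $\phi$ be an essential representation, and put $R_\lambda=\phi(\delta_\lambda)\phi(\delta_\lambda)^*$. These are non-zero projections, and for every $t\in P$,
$$\sum_{\lambda'\in\Lambda(t)}R_{\lambda'}=1,\qquad R_\lambda=\sum_{\lambda'\in\Lambda(t)}R_{\lambda\lambda'}.$$
For $\lambda\in\Lambda(y)$ we have $\lambda(y)\in F(e,y)$, and every value occurs. Put
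$$Q(y,f)=\sum_{\lambda\in\Lambda(y),\ \lambda(y)=f}R_\lambda.$$
If $y'=yt$ and $\lambda'\in\Lambda(t)$, then $(\lambda\lambda')(y')=\lambda(y)\cdot\lambda'(y')$ with $\lambda'(y')\in F(y,y')$. This gives (5). ∎

Suppose now that $P$ is not arboreal. We find a factorisation system for which (5) is impossible.

### Case 1: (I) fails

Let $U,V$ be connected right ideals with $U\cap V=C\sqcup C'$, where $C,C'$ are non-empty right ideals. Put $W=U\cup V$. Then $e\notin W$, since neither $U$ nor $V$ can be $P$.

For $x\le y$ in $W$, put $\varepsilon(x,y)=-1$ if $x\notin U$ and $y\in C$, and $\varepsilon(x,y)=1$ otherwise. Let $\chi$ be $-1$ on $C$ and $1$ elsewhere. Then
$$\varepsilon(x,y)=1\ \text{ if }x\in U,\qquad\varepsilon(x,y)=\chi(x)\chi(y)\ \text{ if }x\in V.\tag{6}$$
Hence $\varepsilon(x,y)\varepsilon(y,z)=\varepsilon(x,z)$.

Fix $a\in C$ and $b\in C'$. Suppose a function $\kappa$ on $W\times\{\pm1\}$ satisfies
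$$\kappa(y,s)=\kappa(y',\varepsilon(y,y')s)\qquad(y\le y').\tag{7}$$
By (6) and connectedness, $\kappa(y,1)$ is constant on $U$ and $\kappa(y,\chi(y))$ is constant on $V$. Therefore
$$\kappa(a,1)=\kappa(b,1)=\kappa(a,-1).\tag{8}$$

Put $F(x,y)=\{0,1,-1\}$ if $x\notin W$ and $y\in W$, and $F(x,y)=\{0\}$ otherwise. The base point is $0$. For $f\in F(x,y)$ and $f'\in F(y,z)$ define
$$f\cdot f'=\varepsilon(y,z)f+f',$$
where the first term is read as $0$ if $y\notin W$. These maps are bijections, and the cocycle identity for $\varepsilon$ gives associativity.

If the system of Lemma 6.1 were concrete, (5) would show that $\kappa=Q$ satisfies (7). By (8), the non-zero orthogonal projections $Q(a,1)$ and $Q(a,-1)$ would be equal, which is impossible.

### Case 2: (I) holds

There are disjoint non-empty connected right ideals $A,B$ whose common boundary $S$ is not of the form $\downarrow\! c$. Since $S$ is a lower set containing $e$, it is non-empty and has no greatest element.

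The set $S$ is directed. Indeed, let $s,s'\in S$. The right ideals $A\cup B\cup sP$ and $A\cup B\cup s'P$ are connected. By (I), so is $A\cup B\cup(sP\cap s'P)$. By (F1) this set meets $S$, necessarily in $sP\cap s'P$.

Thus $S$ has a cofinal sequence $c_0\le c_1\le\cdots$ with $c_{n+1}\not\le c_n$. For $x\in P_\bot$ put
$$h(x)=\min\{n:x\le c_n\},\qquad\min\emptyset=\infty.$$
The function $h$ is increasing and is finite exactly on $S\cup\{\bot\}$. Also $h(e)=0$ and $h(c_n)=n$.

Let $F(x,y)$ consist of the $0$–$1$ sequences $(f_k)_{k\ge1}$ that are supported in $\{k:h(x)<k\le h(y)\}$ and are

* eventually constant, if $y\in A$;
* eventually zero, if $y\notin A$.

The base point is $0$ and the product is addition. We check that $F(x,y)\times F(y,z)\to F(x,z)$ is bijective. If $h(y)<\infty$, the inverse cuts a sequence at position $h(y)$. If $h(y)=\infty$, then $F(y,z)=\{0\}$. In that case $y\notin\partial A$, so $y\in A$ if and only if $z\in A$, and hence $F(x,y)=F(x,z)$.

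Suppose projections satisfying (5) exist. For $y\le y'$ in $A$ we get $Q(y,f)=Q(y',f)$. As $A$ is connected, $Q(y,f)=Q_A(f)$ is independent of $y\in A$. Similarly $Q(y,f)=Q_B(f)$ for $y\in B$.

Let $\mathbf 1$ be the constant sequence $1$, and let $\mathbf 1_n$ consist of $n$ ones followed by zeros. The element $c_n$ lies below a point of $A$ and below a point of $B$. So (5) gives
$$Q_A(\mathbf 1)\le Q(c_n,\mathbf 1_n)=\sum_{\substack{f\text{ eventually zero}\\ f_1=\dots=f_n=1}}Q_B(f).$$
The index sets on the right decrease to the empty set, so the sums tend strongly to $0$. Hence $Q_A(\mathbf 1)=0$, a contradiction. This completes the proof of Theorem B. ∎

## 7. Proof of Corollary C

First, **(D) implies (I)**. If (I) fails, take $W$ and $\varepsilon$ as in Case 1. The formula
$$(y,s)x=(yx,\varepsilon(y,yx)s)$$
defines a right action by injections on $W\times\{\pm1\}$. Suppose it extends to an action by bijections. Let $\kappa(y,s)$ be the unique point with $\kappa(y,s)y=(y,s)$. Then $\kappa$ satisfies (7), but $\kappa(a,1)\ne\kappa(a,-1)$. This contradicts (8).

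**Part 1.** View $P$ as the monoid of maps $r\mapsto\alpha r+\beta$ on $R$, with $\alpha\ne0$. Then $x\le y$ if and only if $y(R)\subset x(R)$. Also $xP$ meets $yP$ if and only if the cosets $x(R)$ and $y(R)$ meet.

Suppose $R$ is not a valuation ring. Choose $\alpha,\beta$, neither dividing the other. Let $x_1,\dots,x_4\in P$ have ranges
$$\alpha R,\qquad\alpha+\beta R,\qquad\beta+\alpha R,\qquad\beta R.$$
Cyclically consecutive ranges meet, while opposite ones are disjoint. So the connected right ideals $x_1P\cup x_2P\cup x_3P$ and $x_4P$ have disconnected intersection. Thus (I) fails, and hence so does (D).

Suppose $R$ is a valuation ring. Then any two of the cosets $x(R)$ are nested or disjoint, so elements with a common upper bound are comparable. Let $A,B$ be disjoint non-empty connected right ideals with common boundary $S$.

Each $x\in S$ lies below all of $A$. Indeed, $A\cap xP$ is non-empty. If $a'\in A$ lies below a point of $A\cap xP$, then $a'$ is comparable with $x$, and $x\notin A$ forces $x\le a'$. Connectedness now gives $A\subset xP$. Likewise $B\subset xP$.

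Pick $a\in A$ and $b\in B$, with disjoint ranges $r+\alpha R$ and $r'+\beta R$. Neither $\alpha$ nor $\beta$ divides $r-r'$, so $r-r'$ divides both. Hence $r+(r-r')R$ is the smallest coset of a principal ideal containing both ranges. An element $c$ with this range lies in $\downarrow\! A\,\cap\downarrow\! B=S$ and above every $x\in S$. So $P$ is arboreal. This argument does not use countability, and so it also applies to $R=\mathbb Z_p$.

By Theorem B, all product systems over $P$ are concrete when $R$ is a countable valuation ring. Concreteness of all systems implies (D) by [16, Proposition 5.3]. This closes the cycle of implications.

**Part 2.** Artin monoids are cancellative, have no non-trivial units, and are right Ore exactly when they are of finite type, meaning that the Coxeter group is finite [5]. Join generators $s,t$ when their Coxeter exponent is finite. Then $P$ is the free product of the Artin monoids $P_i$ given by the components of this graph.

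Joined generators have a common upper bound, so $P_i\setminus\{e\}$ is connected. By Lemma 4.3 and Theorem B, all systems over $P_i$ are concrete exactly when $P_i$ is of finite type.

If all systems over $P$ are concrete, the same holds for $P_i$: pull a system back along the retraction $P\to P_i$, and restrict an essential representation.

Conversely, suppose each $P_i$ is of finite type. By Theorem B we may work over the semigroup $P\setminus\{e\}$. Given $E$, choose essential representations $\phi_i$ of its restrictions to $P_i\setminus\{e\}$, amplified so that all act on $\ell^2$. For a reduced word $x_1\cdots x_k$, with $x_j\in P_{i_j}$ and $u_j\in E(x_j)$, put
$$\phi(u_1\cdots u_k)=\phi_{i_1}(u_1)\cdots\phi_{i_k}(u_k).$$
Reduced words are unique, so this defines an essential representation of $E$.

**Part 3.** Let $a,b$ generate $\mathbb F_2^+$. The connected right ideals $a\mathbb F_2^+\times\mathbb N_0$ and $b\mathbb F_2^+\times\mathbb N_0$ have common boundary $\{e\}\times\mathbb N_0$, which has no greatest element. So Theorem B gives a non-concrete system.

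To prove (D), take an action by injections and pass to the direct limit along the central generator. This gives a larger $\mathbb Z$-set $Y$ on which $a,b$ act by equivariant injections. Identify $Y$ with $Y\times\{1\}\subset Y\times\mathbb N$. The complements of $Y$, $Ya$ and $Yb$ in $Y\times\mathbb N$ are all isomorphic to $Y\times\mathbb N$ as $\mathbb Z$-sets. So $a$ and $b$ extend to equivariant permutations of $Y\times\mathbb N$. ∎

## 8. A counterexample in a connected Lie group

**Proposition 8.1.** *Let $\Delta\subset\mathbb C$ be the closed unit disc. Let $G$ be the group of maps $\zeta\mapsto r\zeta+\beta$, with $r>0$ and $\beta\in\mathbb C$. The closed semigroup $P=\{g\in G:g(\Delta)\subset\Delta\}$ has a non-concrete product system.*

*Proof.* Here $g\le g'$ means $g'(\Delta)\subset g(\Delta)$. For an open subset $\Omega$ of the open disc, $\{g:g(\Delta)\subset\Omega\}$ is an open right ideal. If $\Omega$ is a domain, chains of small overlapping discs show that this ideal is connected.

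Let $U$ and $V$ correspond to the open disc with $[0,1)$, respectively $(-1,0]$, removed. Then $U\cap V=C\sqcup C'$, where $C,C'$ correspond to the two open half-discs. Define $W,\varepsilon,\chi$ as in Case 1.

On $L^2(W)$, with right Haar measure, define isometries by
$$(S_xf)(yx)=\varepsilon(y,yx)f(y),\qquad S_xf=0\text{ off }Wx.$$
They depend measurably on $x$, and $S_{xy}=S_yS_x$. Their CCR flow $\alpha$, given on Weyl operators by $\alpha_x(\mathcal W(f))=\mathcal W(S_xf)$, is an $E_0$-semigroup over $P^{\mathrm{op}}$. Let $E$ be the opposite of its product system. This is a product system over $P$.

Suppose $E$ has an essential representation $\phi$. We use Arveson's unitaries [3], as in [16, Proposition 5.1]. For an orthonormal basis $\{T_i\}$ of $E(x)$, the operator $M_x=\sum_iT_i\otimes\phi(T_i)^*$ is unitary and independent of the basis. Moreover,
$$M_{xy}=M_yM_x,\qquad M_x(X\otimes1)M_x^*=\alpha_x(X)\otimes1.$$
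So $J_y(f)=M_y^*(\mathcal W(f)\otimes1)M_y$ satisfies $J_{yt}(S_tf)=J_y(f)$.

Join $a\in C$ to $b\in C'$ by one finite sequence in $U$ and one in $V$, each with comparable consecutive terms. Choose a relatively compact open neighbourhood $O$ of $e$ so that, for every term $y$, the set $Oy$ lies in each of $U,V,C,C'$ that contains $y$. Put $f_y=1_{Oy}$.

By (6), $S_tf_y=f_{yt}$ along the first sequence, and $S_t(\chi f_y)=\chi f_{yt}$ along the second. Hence
$$J_a(f_a)=J_b(f_b)=J_b(\chi f_b)=J_a(\chi f_a)=J_a(-f_a).$$
This gives $\mathcal W(f_a)=\mathcal W(-f_a)$, which is impossible because $f_a\ne0$. ∎
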